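\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ao}{\mathcal{A}^{-0}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\pr}{\mathrm{pr}}

\title{Uniqueness and condensation of quasi-stationary distributions for
structured birth and death processes with mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a trait-structured birth and death process with clonal births,
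mutations and general ecological interactions. We assume that deaths prevail in
large populations and that mutations are irreducible. We first show that the law
conditioned on survival is asymptotically quasi-stationary, whether or not there
is a spectral gap. It converges exponentially fast in total variation to a single
limit if and only if every clone disappears strictly faster than the population.
This condition holds for all Lipschitz rates on an interval and all $C^2$ rates
on a closed surface, with polynomial bounds in the population size, however strong
the interactions and however rare the mutations. In dimension three it already
fails for the logistic model, whose quasi-stationary distributions can condense
on the most persistent traits. We classify them whenever two clones cannot persist
together as long as the population. In particular, a logistic population comes
down from infinity but may have any prescribed number of extremal
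quasi-stationary distributions.
\end{abstract}

\bigskip

\textit{MSC 2020 subject.} Primary 60J80, 92D25; secondary 60J76, 60F99, 47D07.

\section{Introduction and main results}

\subsection{Introduction}

We study the composition of a finite asexual population, subject to mutation and
to ecological interactions, given that it has survived for a long time. The model
is the one of Collet, Mart\'{\i}nez, M\'el\'eard and San Mart\'{\i}n \cite{CMMS}
(see also \cite{FM}), and we mostly keep their notation.

Traits belong to a compact metric space $(\T,d)$. This space carries a non-atomic
probability measure $\sigma$ which charges every nonempty open set. Let $\A$ be
the set of finite point measures on $\T$ with the weak topology, and
$\Ao=\A\setminus\{0\}$. For $\eta\in\A$ we write $\eta_y$ for the mass at $y$,
$\{\eta\}$ for the support and $\|\eta\|$ for the total mass. In the configuration
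$\eta$, an individual with trait $y$ produces a copy of itself at rate $b_y(\eta)$,
produces a mutant at rate $m_y(\eta)$, and dies at rate $\lambda_y(\eta)$. These
three functions are continuous and strictly positive on $\T\times\Ao$. The trait of
the mutant has law $g_y(z)\sigma(dz)$, where $g$ is continuous on $\T^2$. We call
$Y$ the resulting jump process and $T_0$ its extinction time. The individuals
sharing a trait form a \emph{clone}. As $\sigma$ has no atom, a trait which has been
lost never comes back.

The total birth, death and jump rates are
$$
B(\eta)=\sum_{y}\eta_y\big(b_y(\eta)+m_y(\eta)\big),\qquad
D(\eta)=\sum_y\eta_y\lambda_y(\eta),\qquad q=B+D .
$$
Let $g^{(j)}$ be the density of $j$ successive mutations. The next two hypotheses
are in force in the whole paper.
\begin{itemize}
\item[$\HH_1$] As $\|\eta\|\to\infty$, we have $D(\eta)\to\infty$ and
$\limsup B(\eta)/D(\eta)<1$.
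\item[$\HH_2$] For all $y,z\in\T$ there is $j\ge1$ with $g^{(j)}_y(z)>0$.
\end{itemize}
Hypothesis $\HH_1$ covers the subcritical regime $\sup(b+m)<\inf\lambda$ of
\cite{CMMS}, as well as logistic competition. In the latter case the process comes
down from infinity. We will say explicitly when we use the following form of this
property.
\begin{itemize}
\item[$\HH_3$] There are $c>0$ and $p>1$ such that $D(\eta)\ge c\|\eta\|^p$.
\end{itemize}

The theory of conditioning on survival goes back to Yaglom \cite{Yag}. On countable
spaces, a general existence theorem for quasi-stationary distributions (q.s.d.) is
given in \cite{FKMP}. For one-dimensional birth and death chains \cite{vD} and
population diffusions \cite{Cat}, coming down from infinity is the property which
ensures uniqueness. For the present model, \cite{CMMS} proves existence in the
subcritical regime. It proves uniqueness of the q.s.d. with maximal decay rate, and
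its absolute continuity, when the individual rates are constant. It does not treat
convergence, and for non-constant rates it leaves undecided both uniqueness and the
presence of a singular part.

General criteria for exponential convergence were later obtained by Champagnat and
Villemonais \cite{CV16,CV23}, Velleret \cite{Vel} and Villemonais \cite{Vil}. They
require a comparison of survival probabilities between starting points, or a bound
on the singular part of the kernel. Such a comparison is verified in \cite{CV16} for
a measure-valued model with competition in which the traits perform Brownian
motions. Yaglom limits for trait-structured populations without interaction are
obtained in \cite{CMS}, assuming a spectral gap for the mean semigroup. In our model
the traits are frozen and are copied exactly, so the law of $Y_t$ keeps a singular
part at all times. Whether this part survives the conditioning is the main question,
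and we will see that both answers occur.

This alternative is known for deterministic mutation--selection equations, since
Kingman's house of cards model \cite{King}; see \cite{BB,CG}. Coville
\cite{Cov10,Cov13} showed that a linear nonlocal operator has a principal
eigenfunction under an integral test, which is satisfied in dimensions one and two,
and that singular eigenmeasures occur in dimension three. In an interacting
population the persistence of a clone is not given by a pointwise fitness. It
depends on the mutants the clone produces, and several clones may persist by helping
one another.

\begin{definition}
A probability measure $\nu$ on $\Ao$ is a q.s.d. with decay rate $\theta$ if
$\PP_\nu(Y_t\in\cdot\,,\,T_0>t)=e^{-\theta t}\nu$ for all $t\ge0$. A probability
measure $\chi$ on $\Ao$ is \emph{light} if $\int a^{\|\eta\|}\chi(d\eta)<\infty$ for
some $a>1$. We denote by $\QQ$ the set of light q.s.d., and we put
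$\chi_t=\PP_\chi(Y_t\in\cdot\mid T_0>t)$.
\end{definition}

Absolute continuity refers to the measure $\mu$ on $\A$ obtained by summing, over
$j\ge0$ and $(n_1,\dots,n_j)\in\NN^j$, the images of $\sigma^{\otimes j}$ under
$z\mapsto\sum_i n_i\delta_{z_i}$. Here $\NN=\{1,2,\dots\}$. This measure has the same
null sets as the reference measure of \cite{CMMS}.

\subsection{The main results}

Let $\PP_\sigma$ be the law of the process issued from one individual whose trait has
law $\sigma$. For $s=(s_1,\dots,s_k)\in\T^k$, start instead from $k$ founders with
these traits, not necessarily distinct. Let $T_s$ be the first time at which the clonal
descent of one of the founders is extinct. Define
$$
\theta_0=\sup\Big\{\theta:\int_0^\infty\! e^{\theta t}\,\PP_\sigma(T_0>t)\,dt<\infty\Big\},
$$
$$
\theta(s)=\sup\Big\{\theta:\int_0^\infty\! e^{\theta t}\,\PP(T_s>t)\,dt<\infty\Big\},
\qquad \theta_k=\inf_{s\in\T^k}\theta(s).
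$$
We will see that $0<\theta_0<\infty$ and that $\theta_k\ge\theta_0$ for all $k$.

\begin{theorem}\label{th1}
The set $\QQ$ is not empty. Its elements have decay rate $\theta_0$, and no q.s.d. has
a larger rate. For every light $\chi$, the family $(\chi_t)_{t\ge0}$ is tight, all its
weak limit points as $t\to\infty$ belong to $\QQ$, and
$$
\lim_{t\to\infty}\frac{\PP_\chi(T_0>t+r)}{\PP_\chi(T_0>t)}=e^{-\theta_0r},\qquad r\ge0 .
$$
Under $\HH_3$ every q.s.d. is light, and these limits hold for every $\chi$.
\end{theorem}

This is proved in Section \ref{secqsd}. It shows that the Yaglom limit exists as soon as
$\QQ$ is a single point. The next two theorems are proved in Section \ref{secuniq}.

\begin{theorem}\label{th2}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $\theta_0<\theta_1$.
\item[(ii)] There is a probability measure $\nu$ such that, for every $a>1$, some
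$C,\delta>0$ and all $\chi$ and $t$,
$$
\|\chi_t-\nu\|_{TV}\le Ce^{-\delta t}\int a^{\|\eta\|}\chi(d\eta).
$$
\item[(iii)] There is a probability measure $\nu$ such that, for each $y\in\T$, the
conditioned law started from $\delta_y$ converges to $\nu$ exponentially fast in total
variation.
\end{itemize}
In this case $\nu$ is the only q.s.d. with decay rate $\theta_0$, and it is equivalent to
$\mu$ on $\Ao$. If $\HH_3$ also holds, $\nu$ is the only q.s.d. and
$\sup_\chi\|\chi_t-\nu\|_{TV}\le Ce^{-\delta t}$.
\end{theorem}

For constant rates with $b+m<\lambda$, we have $\theta_0=\lambda-b-m$ and
$\theta_1=\lambda-b$. So we recover the uniqueness theorem of \cite{CMMS}, with $\HH_2$ in
place of their condition on $g$. For general rates neither $\theta_0$ nor $\theta_1$ can be
computed. Nevertheless, in low dimension the strict inequality is automatic. For
$x\in\T^n$ put $b_n(x)=b_{x_1}(\delta_{x_1}+\dots+\delta_{x_n})$, and define $m_n$ and
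$\lambda_n$ in the same way.

\begin{theorem}\label{th3}
We have $\theta_0<\theta_1$ in each of the following cases.
\begin{itemize}
\item[(a)] The function $g$ is Lipschitz, the Lipschitz norms of $b_n,m_n,\lambda_n$ grow
at most polynomially in $n$, and $\int\sigma(dz)/d(y,z)=\infty$ for all $y$. The last
condition holds if $\T$ is an interval and $\sigma$ has a density bounded below.
\item[(b)] The space $\T$ is a compact Riemannian manifold without boundary, of dimension
$1$ or $2$, and $\sigma$ has a density bounded below. The function $g$ is $C^2$, and the
$C^2$ norms of $b_n,m_n,\lambda_n$ grow at most polynomially in $n$.
\end{itemize}
\end{theorem}

No monotonicity, symmetry or smallness is required of the interactions. When
$\theta_0=\theta_1$, the relevant traits are those of
$$
M=\{y\in\T:\theta(y)=\theta_0\}.
$$
In Section \ref{seccond} we prove the following classification.

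\begin{theorem}\label{th4}
\begin{itemize}
\item[(a)] If $\EE_\sigma(e^{\theta_0T_0})=\infty$, there is exactly one q.s.d. with decay
rate $\theta_0$. It is light and equivalent to $\mu$ on $\Ao$.
\item[(b)] If $\EE_\sigma(e^{\theta_0T_0})<\infty$, then $\theta_1=\theta_0$ and $M$ is a
nonempty compact set. Assume moreover that $\theta_2>\theta_0$. Then $\sigma(M)=0$, and
there is a measurable family $(\nu_y)_{y\in M}$ of q.s.d. such that
$$
\Pi\longmapsto\int_M\nu_y\,\Pi(dy)
$$
is a bijection from the probability measures on $M$ onto $\QQ$. The measure $\nu_y$ has an
atom at the configuration $\delta_y$, and it is the weak limit of the conditioned law started
from $\delta_y$. No element of $\QQ$ is absolutely continuous.
\end{itemize}
\end{theorem}

In Section \ref{seclog} we turn to the logistic model
\begin{equation}\label{logistic}
b_y(\eta)=(1-\varepsilon)b(y),\quad m_y(\eta)=\varepsilon b(y),\quad
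\lambda_y(\eta)=\lambda(y)+\int U(y,z)\,\eta(dz),
\end{equation}
where $0<\varepsilon<1$. There, $\T$ is a compact Riemannian manifold without boundary and
$\sigma$ has a density bounded above and below. The functions $b,\lambda,U$ are smooth and
strictly positive, and $g$ is smooth and satisfies $\HH_2$. Then $\HH_1$ and $\HH_3$ hold. Let
$\vartheta(y)$ be the decay rate of the chain on $\NN$ with birth rates $nb(y)$ and death rates
$n(\lambda(y)+nU(y,y))$. This function is smooth near its global minima, as the proof will show.

\begin{theorem}\label{th5}
Consider the model \eqref{logistic}.
\begin{itemize}
\item[(a)] If $\dim\T\le2$, then for every $\varepsilon$ there is a unique q.s.d. It is
absolutely continuous, and it attracts all initial laws uniformly and exponentially fast in
total variation.
\item[(b)] Let $\dim\T\ge3$. Assume that $\vartheta$ attains its minimum at finitely many
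points $y_1,\dots,y_\ell$, with nondegenerate Hessians. For small $\varepsilon$, all the
conclusions of Theorem \ref{th4}(b) hold and describe all the q.s.d. The set $M$ is contained
in a set $\{y_1(\varepsilon),\dots,y_\ell(\varepsilon)\}$, where $y_i(\varepsilon)\to y_i$ as
$\varepsilon\to0$.
\item[(c)] For every $\ell\ge1$ there is such a model on the three-dimensional torus, with
$g\equiv1$, which has exactly $\ell$ extremal q.s.d.
\end{itemize}
\end{theorem}

Thus the dimension in Theorem \ref{th3} is optimal. When $\ell=1$ in (b), the conditioned law
converges weakly, from any starting point, to a q.s.d. which charges one precise trait. If this
trait is absent at time $0$, it is almost surely never present, and convergence fails in total
variation.

Three points are not settled here. We do not classify $\QQ$ when
$\EE_\sigma(e^{\theta_0T_0})<\infty$ and $\theta_2=\theta_0$. When $\QQ$ has several elements, we
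do not prove convergence from every starting point. Finally, we do not describe the q.s.d. with
heavy tails, which may exist when $\HH_3$ fails.

The proofs rest on an induction over the number of clones that are required to stay alive, in the
spirit of the HVZ theorem for many-body Schr\"odinger operators \cite{RS}. We also use three
known devices: domination by a rank one kernel plus a contraction \cite{Hen,Vil}, the splitting
technique \cite{Num}, and the use of a Harnack inequality in time to describe positive space-time
solutions \cite{KT}.

\section{Marked processes, Lyapunov and Feller properties}\label{secmark}

\subsection{The marked processes}

Let $k\ge1$, $s\in\T^k$ and $F_k=\NN^k\times\A$. A state $x=(n_1,\dots,n_k,\xi)\in F_k$ stands for
the configuration $\sum_in_i\delta_{s_i}+\xi$, whose size and total rate are denoted by $\|x\|$ and
$q(x)$. The \emph{$s$-process} evolves as $Y$. A clonal offspring of a member of the $i$-th marked
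clone joins that clone, and all other newborns are added to $\xi$. The process is killed when some
$n_i$ vanishes. For $k=0$ we put $s=\emptyset$, $F_0=\Ao$ and $\theta(\emptyset)=\theta_0$; all
individuals are unmarked and the process is killed at $T_0$.

If $z$ is an unmarked trait of $x$, we may declare its carriers to be a $(k+1)$-th marked clone. The
$s$-process, killed when these carriers and their copies have disappeared, is then the
$(s,z)$-process.

For $k\ge1$ let $\alpha=(1,\dots,1,0)$, $\Delta=\{\alpha\}$ and $\omega=\delta_\alpha$. For $k=0$ let
$\Delta$ be the set of configurations of size one, and $\omega$ the law of $\delta_z$ under
$\sigma(dz)$. We write $x_z\in F_k$ for the state made of the $k$ founders and one unmarked individual
with trait $z$. The reference measure on $F_k$ is the product of the counting measure and $\mu$. We
denote by $\mu_N$ its restriction to $\{\|x\|\le N\}$, and by $\un_N$ the indicator of this set. Sets of
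bounded size are called bounded; their closures are compact.

Let $J_s$ be the kernel of jump rates inside $F_k$, and $P^s_t$ the killed semigroup. Put
$q_*=\min_{\Ao}q>0$. For $0\le\theta<q_*$ define
$$
K_{s,\theta}(x,dx')=\frac{J_s(x,dx')}{q(x)-\theta},\qquad G_{s,\theta}=\sum_{n\ge0}K_{s,\theta}^n .
$$
Indices are omitted when no confusion is possible; a missing $s$ means $s=\emptyset$ from Section
\ref{secqsd} on. Integrating over the holding times gives, for $\varphi\ge0$,
\begin{equation}\label{green}
\int_0^\infty e^{\theta t}P^s_t\varphi\,dt=G_{s,\theta}\Big(\frac{\varphi}{q-\theta}\Big).
\end{equation}
The \emph{weight} of a set of paths of the jump chain is its measure when each step is counted with $K$.
For fixed $k$, the constants $c,C>0$ are uniform in $s$, and in $\theta$ within compact subsets of $[0,q_*)$.

\subsection{Lyapunov and Feller properties}

Fix $\rho<1$ with $\rho>\limsup B/D$. Call $a$ \emph{admissible} if $1<a<1/\rho$, and put
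$V(x)=V_a(x)=a^{\|x\|}$. Unless otherwise stated, $a$ is any admissible number. When $B\le\rho D$,
$$
\frac{J_sV}{qV}\le\frac{aB+D/a}{B+D}\le\frac{a\rho+1/a}{1+\rho}<1 .
$$
Since $q\to\infty$, there are $\kappa<1$ and $N_0$ such that, for all $s$ and all $\theta<q_*$,
\begin{align}
K_{s,\theta}V&\le\kappa V\quad\text{on }\{\|x\|>N_0\},\label{lyap}\\
J_sV-qV&\le-(q_*+1+cq)V+C\un_{N_0}.\label{lyapc}
\end{align}
The rates are bounded on bounded sets, so \eqref{lyapc} excludes explosion. Dynkin's formula gives, with
$\beta=q_*+1$,
\begin{equation}\label{dynkin}
P_tV\le e^{-\beta t}V+C\int_0^te^{-\beta(t-u)}P_u\un_{N_0}\,du .
\end{equation}
Summing the iterates of $(1-\kappa)V\le V-KV+C\un_{N_0}$, we also get
\begin{equation}\label{GV}
GV\le C\,(V+G\un_{N_0}).
\end{equation}

For a positive kernel $R$ let $\|R\|=\sup RV/V$, and let $r_\theta(s)=\lim\|K^n_{s,\theta}\|^{1/n}$. Marking one
more clone only removes paths, so $r_\theta(s,z)\le r_\theta(s)$. We will often use that
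\begin{equation}\label{bdd}
\|G_{s,\theta}\|<\infty\quad\Longrightarrow\quad r_\theta(s)<1 .
\end{equation}
Indeed, $h=GV$ then satisfies $V\le h\le CV$ and $Kh=h-V\le(1-1/C)h$.

If $\varphi$ is continuous, then $K_s\varphi(x)$ is jointly continuous in $(s,x)$. Likewise, for $\varphi$ bounded
and continuous, the contribution to $P_t\varphi$ of the paths with exactly $n$ jumps is continuous. By
\eqref{lyapc}, the number of jumps before time $t$ is tight, uniformly over bounded sets of starting points. Hence
$P_t\varphi$ is continuous.

\subsection{Comparison with the reference measure}

\begin{lemma}\label{comp}
Let $N\ge\max(k,1)$ and $\|x\|\le N$.
\begin{itemize}
\item[(i)] There is $j_0=j_0(N)$ such that $\sum_{j=1}^{j_0}K^j(x,\cdot)\ge c_N\mu_N$. Also
$P_1(x,\cdot)\ge c_N\mu_N$.
\item[(ii)] Consider the paths of $n$ steps from $x$ at the end of which no unmarked trait of $x$ is present.
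Their weight, as a measure of the end point, is at most $C_{N,n}\,\mu_{N+n}$.
\item[(iii)] The kernel $K$ preserves absolute continuity with respect to the reference measure.
\end{itemize}
\end{lemma}

\begin{proof}
By $\HH_2$ and compactness, $\sum_{j\le j_1}g^{(j)}\ge c$ on $\T^2$ for some $j_1$. Starting from $x$, kill individuals
until $\Delta$ is reached. Then create each unmarked trait of the target state by a chain of at most $j_1$ mutations issued
from a remaining individual, killing the intermediate mutants. Add the required clonal births. If $k=0$, kill the last
original individual. The number of steps and the sizes are bounded in terms of $N$, and on bounded sets the individual
rates are bounded above and below. This gives (i).

For (ii), the paths fall into finitely many genealogical types. For each type, the weight is bounded by a constant times
the product of the measures $\sigma(dz)$ over the mutant traits. The final unmarked traits are some of these variables,
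and we integrate out the others. Statement (iii) is checked on each type of jump, as in \cite[Section 5]{CMMS}.
\end{proof}

Define
$$
\gamma_\theta(s)=\omega G_{s,\theta}\un_\Delta\in[1,\infty].
$$
By Lemma \ref{comp}(i), the set $\Delta$ is reached from any bounded set, and $\mu_N\le C\omega\sum_{j\le j_0}K^j$.
Together with \eqref{GV}, this yields
\begin{equation}\label{gam}
\omega G\un_N\le C_N\gamma,\qquad \mu_NGV\le C_N\,\omega GV\le C'_N\gamma .
\end{equation}
In view of \eqref{green}, the integral which defines $\theta(s)$ is therefore finite exactly when $\gamma_\theta(s)<\infty$.

For $k\ge1$, let $f_\theta(s)$ be the weight of the paths from $\alpha$ which end at their first return to $\alpha$. Then
$\gamma_\theta(s)=\sum_{j\ge0}f_\theta(s)^j$. The function $f_\theta$ is lower semicontinuous in $s$, being a series of
nonnegative continuous functions. It is left continuous in $\theta$, and strictly increasing in $\theta$ where it is finite.

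\subsection{Decay rates and spectral radii}

\begin{lemma}\label{unif}
The set of $(s,\theta)$ with $r_\theta(s)<1$ is open. If $r_\theta(s)<1$ for all $s$ in a compact set $\Sigma$, there are $C_1$
and $\zeta<1$ such that $\|K^n_{s,\theta}\|\le C_1\zeta^n$ for all $n$ and all $s\in\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{lyap}, $K^nV\le\kappa^nV$ on $\{\|x\|>N_0+n\}$. The complement of this set is compact, so
$\max(\|K^n_{s,\theta}\|,\kappa^n)$ is continuous in $(s,\theta)$. If $r_\theta(s)<1$, this quantity is less than one for some $n$,
and it remains so in a neighborhood. A finite covering of $\Sigma$ gives the second claim.
\end{proof}

We will use the following elementary fact. Let $R$ and $S$ be positive kernels, $W$ a positive function and $w$ a measure, such
that $R\le S+W\otimes w$ and $SW\le W/2$. By induction on $j$,
\begin{equation}\label{iter}
R^j\le S^j+\sum_{i<j}2^{-i}\,W\otimes wR^{j-1-i}.
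\end{equation}

\begin{lemma}\label{dec}
Let $s\in\T^k$, $k\ge0$. Assume that $\|K^n_{(s,z)}\|\le C_1\zeta^n$ for all $z$ and $n$, with $\zeta<1$. Then there are $n,N,C$,
depending on $s$ only through $(k,C_1,\zeta)$, and a positive kernel $S$, such that
\begin{equation}\label{deceq}
K_s^n\le S+C\,V\otimes\mu_N,\qquad SV\le V/2 .
\end{equation}
Moreover $G_sV\le C\gamma(s)V$. In particular, $r(s)<1$ if $\gamma(s)<\infty$.
\end{lemma}

\begin{proof}
Choose $n$ with $\kappa^n\le1/2$ and $(N_0+n)C_1\zeta^n\le1/2$. If $\|x\|>N_0+n$, put $S(x,\cdot)=K_s^n(x,\cdot)$. Otherwise, let
$S(x,\cdot)$ be the weight of the paths on which some unmarked trait $z$ of $x$ is still present after $n$ steps. Marking $z$, which can
be chosen in at most $N_0+n$ ways, we get $SV(x)\le V(x)/2$. The other paths are bounded by Lemma \ref{comp}(ii). This proves
\eqref{deceq}. Summing \eqref{iter} with $R=K_s^n$ gives $G_sV\le CV(1+\mu_NG_sV)$. We conclude with \eqref{gam} and \eqref{bdd}.
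\end{proof}

\begin{proposition}\label{rates}
For $s\in\T^k$, $k\ge0$, and $0\le\theta<q_*$, we have $r_\theta(s)<1$ if and only if $\theta<\theta(s)$. Moreover $0<\theta_0<q_*$, and
$\theta(s)\ge\theta_0$ for all $s$.
\end{proposition}

\begin{proof}
If $r_\theta(s)<1$, the same is true for a slightly larger $\theta$, so $\theta<\theta(s)$. For the converse we show, by descending induction
on $k$, that
$$
\theta<\theta'<q_*\ \text{ and }\ \gamma_{\theta'}(s)<\infty\quad\Longrightarrow\quad r_\theta(s)<1 .
$$
For $k>N_0$ this follows from \eqref{lyap}. Assume it for $k+1$, and let $\gamma_{\theta'}(s)<\infty$. Since
$\gamma_{\theta'}(s,z)\le G_{s,\theta'}V(x_z)$, \eqref{gam} shows that $f_{\theta'}(s,z)<1$ for $\sigma$-almost all $z$. By lower semicontinuity,
and because $\sigma$ has full support, $f_{\theta'}(s,z)\le1$ for all $z$. Hence $\gamma_{\theta''}(s,z)<\infty$ for all $z$ and all
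$\theta''\in(\theta,\theta')$. The induction hypothesis gives $r_\theta(s,z)<1$ for all $z$. Lemmas \ref{unif} and \ref{dec} then give
$r_\theta(s)<1$.

For $\theta=0$ and $s=\emptyset$, the kernel $K$ is the sub-Markov jump chain. From $\{\|\eta\|\le N_0\}$ it is killed within $N_0$ steps with
probability bounded below. So $G\un_{N_0}$ is bounded, and \eqref{GV} and \eqref{bdd} give $\theta_0>0$. Next, let $q(\eta)=q_*$. A clonal birth
followed by a death shows that $K_\theta^2(\eta,\{\eta\text{ itself}\})\ge c/(q_*-\theta)$, where the left side is the weight of returning to $\eta$ in
two steps. Thus $r_\theta(\emptyset)\ge1$ for $\theta$ close to $q_*$, and $\theta_0<q_*$. The last claim follows from
$r_\theta(s)\le r_\theta(\emptyset)$.
\end{proof}

From now on, a missing index $\theta$ means $\theta=\theta_0$, unless another value is specified. We say that $s$ is \emph{critical} if
$\theta(s)=\theta_0$, that is, if $r(s)\ge1$. By Lemma \ref{unif}, the critical points of $\T^k$ form a compact set, which is nonempty if and only if
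$\theta_k=\theta_0$. It is empty for $k>N_0$. Letting $\theta\uparrow\theta_0$, we also see that
\begin{equation}\label{fle1}
f(s)\le1\qquad\text{for all }s\in\T^k,\ k\ge1 .
\end{equation}

The next estimate says that traits which make a group of clones almost critical must be rare.

\begin{lemma}\label{key}
For every $s\in\T^k$, $k\ge0$, we have $\int\gamma(s,z)\,\sigma(dz)<\infty$.
\end{lemma}

\begin{proof}
Let $0\le\theta<\theta_0$ and $h=G_{s,\theta}V$. This function is finite, $h\ge1$, and $K_{s,\theta}h\le h$. Put $I=\inf\{h(x):\|x\|\le k+1\}$. By Lemma
\ref{comp}(i),
$$
I\ge c\int h(x_z)\,\sigma(dz).
$$
Start from $x_z$ and stop the chain when the clone $z$ disappears. As $K_{s,\theta}h\le h$, the value $h(x_z)$ is at least the integral of $h$ at the stopping
point. Keep only the paths which end as follows: a visit to $x_z$, then the death of $z$ if $k\ge1$, or a mutation and the death of $z$ if $k=0$. These paths
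have total weight at least $c\gamma_\theta(s,z)$, and their end points have size at most $k+1$. So $h(x_z)\ge cI\gamma_\theta(s,z)$. The two inequalities give
$\int\gamma_\theta(s,z)\sigma(dz)\le C$, with $C$ independent of $\theta$. Now let $\theta\uparrow\theta_0$.
\end{proof}

For $k\ge1$, let $h_s(x)$ be the weight of the paths from $x$ stopped at their first visit to $\alpha$, with $h_s(\alpha)=1$. Let $u_s$ be the weight of the paths from
$\alpha$ which do not return to $\alpha$, including the path of length zero, as a measure of their end point.

\begin{lemma}\label{max}
Let $k\ge1$ and $\theta_{k+1}>\theta_0$. If $s\in\T^k$ is critical, then $\gamma(s)=\infty$, $f(s)=1$, $K_sh_s=h_s$ and $u_sK_s=u_s$. For every admissible $a$, we have
$h_s\le CV$ and $u_s(V)\le C$, uniformly in such $s$.
\end{lemma}

\begin{proof}
Lemma \ref{dec} applies, with the same constants for all $s\in\T^k$ and all $\theta\le\theta_0$. Since $r(s)\ge1$, we get $\gamma(s)=\infty$, so $f(s)=1$ by \eqref{fle1}. The two
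invariance relations hold off $\alpha$ by definition, and at $\alpha$ they say that $f(s)=1$. For $\theta<\theta_0$, the analogues of $h_s$ and $u_s$ are
$G_{s,\theta}(\cdot,\{\alpha\})/\gamma_\theta(s)$ and $G_{s,\theta}(\alpha,\cdot)/\gamma_\theta(s)$. The bounds follow from $G_{s,\theta}V\le C\gamma_\theta(s)V$ and monotone
convergence.
\end{proof}

\section{Quasi-stationary distributions}\label{secqsd}

\subsection{The eigenmeasure equation}

We put $\bar P^s_t=e^{\theta_0t}P^s_t$.

\begin{lemma}\label{eig}
\begin{itemize}
\item[(i)] If $\nu$ is a q.s.d. with rate $\theta_0$, then $v=(q-\theta_0)\nu$ is finite on bounded sets and $vK=v$. If $\nu$ is light, then $v(V)<\infty$ for every admissible $a$.
\item[(ii)] If $vK=v$ and $v(V)<\infty$, then $\nu=v/(q-\theta_0)$ satisfies $\nu\bar P_t=\nu$ for all $t$.
\item[(iii)] If $K_sh=h$ and $0\le h\le CV$, then $\bar P^s_th=h$ for all $t$.
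\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\varphi$ be bounded with bounded support. Then $J\varphi-q\varphi$ is bounded, and differentiating $\nu P_t\varphi=e^{-\theta_0t}\nu(\varphi)$ at $t=0$ gives
$\nu J=(q-\theta_0)\nu$. This is $vK=v$. Suppose that $\nu(V_{a'})<\infty$ with $a'$ admissible. By \eqref{lyapc} and Dynkin's formula, $\int_0^1\nu P_t(qV_{a'})\,dt<\infty$, so
$v(V_{a'})<\infty$. Take $N_0$ suitable for both $a$ and $a'$, and let $K^\circ=(1-\un_{N_0})K$. Iterating $v=v\un_{N_0}K+vK^\circ$, we get
$$
v=\sum_{j\ge0}v\un_{N_0}K(K^\circ)^j,
$$
because $v(K^\circ)^nV_{a'}\to0$ by \eqref{lyap}. By \eqref{lyap} again, this series integrates $V_a$.

(ii) Let $0\le\theta<\theta_0$ and $v'=(q-\theta)\nu$. Then $v'=(\theta_0-\theta)\nu+v'K_\theta$. Since $v'(V)<\infty$ and $r_\theta(\emptyset)<1$, it follows that
$v'=(\theta_0-\theta)\nu G_\theta$. By \eqref{green}, $\nu=(\theta_0-\theta)\int_0^\infty e^{\theta t}\nu P_t\,dt$. Uniqueness of Laplace transforms and continuity in $t$ give the claim.

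(iii) In the same way, $h=(\theta_0-\theta)h/(q-\theta)+K_{s,\theta}h$ gives $h=(\theta_0-\theta)\int_0^\infty e^{\theta t}P^s_th\,dt$. The function $t\mapsto P^s_th(x)$ is continuous, as one sees by
conditioning on the first jump.
\end{proof}

\subsection{A Liouville property and the proof of Theorem \ref{th1}}

\begin{lemma}\label{liou}
Let $(w_r)_{r\in\RR}$ be positive measures on $\Ao$ such that $w_r\bar P_t=w_{r+t}$ for $t\ge0$. Assume that $w_r(V)\le C_\epsilon e^{\epsilon|r|}$ for every $\epsilon>0$. Then $w_r$ does not depend on $r$.
\end{lemma}

\begin{proof}
Let $Q=\sup\{q(\eta):\|\eta\|\le N_0\}$. We claim that
\begin{equation}\label{harnack}
w_{r+t}\ge e^{-Qt}w_r,\qquad r\in\RR,\ t\ge0 .
\end{equation}
On $\{\|\eta\|\le N_0\}$, this follows by keeping the paths without jumps. Let $\bar P^\circ_t$ be the part of $\bar P_t$ carried by the paths which stay in $\{\|\eta\|>N_0\}$. By \eqref{lyapc},
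$\bar P^\circ_tV\le e^{-t}V$, so $w_{r-t}\bar P^\circ_tV\to0$ as $t\to\infty$. Decomposing at the last exit from $\{\|\eta\|\le N_0\}$, we get
$$
w_r(1-\un_{N_0})=\int_0^\infty(w_{r-u}\un_{N_0})\,J\,\bar P^\circ_u\,du .
$$
This extends \eqref{harnack} to the whole space.

For fixed $t$, the family $w_{r+t}-e^{-Qt}w_r$ satisfies the hypotheses of the lemma, so \eqref{harnack} can be iterated. Hence, for bounded $\varphi\ge0$, the continuous function $r\mapsto e^{Qr}w_r(\varphi)$ has nonnegative
forward differences of all orders and all steps. By Bernstein's theorem \cite[Chapter IV]{Wid}, such a function on $\RR$ equals $\int_{[0,\infty)}e^{lr}\Lambda(dl)$ for a positive measure $\Lambda$. The growth bounds as
$r\to+\infty$ and $r\to-\infty$ force $\Lambda$ to be carried by $\{Q\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
For $0\le\theta<\theta_0$, the function $h=G_\theta V$ is comparable to $V$ and satisfies $K_\theta h\le h$. By induction on the number of jumps, $e^{\theta t}P_th\le h$. Therefore, for every $\epsilon>0$,
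\begin{equation}\label{up}
P_tV\le C_\epsilon e^{-(\theta_0-\epsilon)t}V .
\end{equation}
Let $p(t)=\omega P_t\un_\Delta$. Lemma \ref{comp}(i) gives $p(t+1+t')\ge cp(t)p(t')$, so $t^{-1}\log p(t)$ converges. The limit is $-\theta_0$, because $\int e^{\theta t}p(t)\,dt$ is comparable to $\gamma_\theta(\emptyset)$. Using
Lemma \ref{comp}(i) once more,
\begin{equation}\label{low}
P_t1\ge c_{N,\epsilon}\,e^{-(\theta_0+\epsilon)t}\,\un_N .
\end{equation}
By \eqref{low}, every q.s.d. has rate at most $\theta_0$. By \eqref{up}, a light one has rate at least $\theta_0$.

Let $\chi$ be light, and choose an admissible $a$ with $\chi(V)<\infty$. By \eqref{low}, $\chi P_u\un_{N_0}\le Ce^{(\theta_0+1)(t-u)}\chi P_t1$ for $u\le t$, and $e^{-\beta t}\le C_\chi\,\chi P_t1$. Since $\beta>\theta_0+1$, \eqref{dynkin}
gives
\begin{equation}\label{tight}
\sup_{t\ge0}\chi_t(V)<\infty .
\end{equation}
This proves tightness.

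Let $t_j\to\infty$, and put $w^j_r=e^{\theta_0r}\chi P_{t_j+r}/\chi P_{t_j}1$ for $r\ge-t_j$. We claim that $w^j_r(V)\le C_\epsilon e^{\epsilon|r|}$. For $r\ge0$ this follows from \eqref{up} and \eqref{tight}. For $r<0$, \eqref{tight} provides
$N$ such that $\chi P_{t_j+r}V\le C\chi P_{t_j+r}\un_N$, and we apply \eqref{low} over the time $|r|$. Along a subsequence, $w^j_{-n}$ converges weakly for every integer $n\ge0$. By the Feller property, $w^j_r$ then converges for every $r$, and
the limits satisfy the hypotheses of Lemma \ref{liou}. Thus $w_0=\lim\chi_{t_j}$ is a light probability measure with $w_0\bar P_t=w_0$, that is, an element of $\QQ$. The ratio in the statement is $\chi_t(P_r1)$. As $P_r1$ is bounded and
continuous, it tends to $e^{-\theta_0r}$.

Finally, assume $\HH_3$ and set $V(0)=1$. By \eqref{lyapc}, the generator of $Y$ applied to $V$ is at most $C-c\Phi(V)$, where $\Phi(t)=t(\log t)^p$ is convex on $[1,\infty)$. By Jensen's inequality, $\EE_\eta V(Y_t)$ is a subsolution of
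$z'=C-c\Phi(z)$. Since $1/\Phi$ is integrable at infinity,
\begin{equation}\label{cdi}
\sup_\eta P_1V(\eta)<\infty .
\end{equation}
So $\chi_1$ is light for every $\chi$. In particular every q.s.d. is light.
\end{proof}

\subsection{The recurrent case}

\begin{lemma}\label{rec}
Let $s\in\T^k$, $k\ge0$, with $\gamma(s)=\infty$. Up to a constant factor, there is at most one nonzero $K_s$-invariant measure which is finite on bounded sets. It is equivalent to the reference measure.
\end{lemma}

\begin{proof}
This is the classical splitting argument \cite{Num}. By Lemma \ref{comp}(i), the kernel $\widehat K=\sum_{j\ge1}2^{-j}K_s^j$ dominates $e\otimes\omega$, where $e=c\un_\Delta$. Put
$$
v_0=\omega\sum_{n\ge0}(\widehat K-e\otimes\omega)^n .
$$
Let $v$ be as in the statement. Then $v\widehat K=v$, so $0<v(e)<\infty$ and $v$ dominates a multiple of each $\mu_N$. Iterating $v=v(e)\omega+v(\widehat K-e\otimes\omega)$ gives $v\ge v(e)v_0$. In particular $v_0(e)\le1$. On the other hand
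$\sum_{n\ge0}\widehat K^n\ge G_s/2$, so
$$
\sum_{j\ge1}v_0(e)^j=\sum_{n\ge0}\omega\widehat K^ne=\infty .
$$
Hence $v_0(e)=1$, and $v_0\widehat K=v_0$. The positive measure $v-v(e)v_0$ is $\widehat K$-invariant and does not charge $\Delta$. As $\widehat K(x,\Delta)>0$ for all $x$, it vanishes. Finally, $v_0$ is absolutely continuous by Lemma \ref{comp}(iii).
\end{proof}

\section{Proof of uniqueness and exponential convergence}\label{secuniq}

\subsection{Proof of Theorem \ref{th2}}

We use Harris' theorem in the form of \cite{HM}. Let $\widehat P$ be a Markov kernel and $W\ge c>0$ a function with $\widehat PW\le\zeta W+C$, where $\zeta<1$. Assume that on each set $\{W\le R\}$ the measures $\widehat P(x,\cdot)$ dominate a common nonzero measure.
Then there is a probability measure $\pi$ such that $|\widehat P^n\varphi-\pi(\varphi)|\le Ce^{-\delta n}W$ whenever $|\varphi|\le W$.

\medskip

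Assume (i). By Lemma \ref{unif}, Lemma \ref{dec} applies to $s=\emptyset$. Since $r(\emptyset)\ge1$, we get $\gamma(\emptyset)=\infty$. Take $\nu\in\QQ$ and $v=(q-\theta_0)\nu$. By Lemmas \ref{eig} and \ref{rec}, $\nu$ is the only q.s.d. with rate $\theta_0$, and it is
equivalent to $\mu$ on $\Ao$.

It is enough to prove (ii) for admissible $a$. Fix $a'\in(1,a)$ and put $V'=V_{a'}$. Since $\mu_N\le Cv$, \eqref{deceq} gives $K^n\le S+CV'\otimes v$ with $SV'\le V'/2$. As $vK=v$, \eqref{iter} shows that $\sup_jK^jV'\le CV'$. Let $h'=\limsup_jK^jV'$. By the reverse Fatou
lemma, $Kh'\ge h'$ and $v(h')\ge v(V')>0$. So $K^jh'$ increases to a function $h\le CV'$ with $Kh=h$ and $v(h)>0$.

By Lemma \ref{comp}(i), $h$ is bounded below on bounded sets. It is also superharmonic for the jump chain, which reaches $\{\|\eta\|\le N_0\}$ almost surely. Hence $\inf h>0$. We normalize $h$ by $\nu(h)=1$.

By Lemma \ref{eig}(iii), $\widehat P\varphi=h^{-1}\bar P_1(h\varphi)$ is a Markov kernel. Let $W=V/h$. By \eqref{dynkin} we have $\bar P_1V\le e^{-1}V+C$, so $\widehat PW\le e^{-1}W+C$. As $h\le CV'$, the function $W$ is bounded below and the sets $\{W\le R\}$ are bounded. The
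minorization on these sets follows from Lemma \ref{comp}(i). Harris' theorem gives $|\bar P_n\varphi-\pi(\varphi/h)h|\le Ce^{-\delta n}V$ for $|\varphi|\le V$. Integrating against $\nu$ shows that $\pi(\varphi/h)=\nu(\varphi)$. Since $\|\bar P_t\|$ is bounded for $t\in[0,1]$,
$$
|\bar P_t\varphi-\nu(\varphi)h|\le Ce^{-\delta t}V,\qquad t\ge0,\ |\varphi|\le V .
$$
As $\chi(h)\ge\inf h>0$, this implies (ii). Under $\HH_3$, we have $\sup_\chi\chi_1(V)<\infty$ by \eqref{cdi}, because $\inf_\eta\PP_\eta(T_0>1)>0$. This gives the uniform bound, and hence uniqueness among all q.s.d.

\medskip

Clearly (ii) implies (iii). Assume (iii), and let $E_y=\{\eta:y\in\{\eta\}\}$. If $z\ne y$, the process started from $\delta_z$ never visits $E_y$, so $\nu(E_y)=0$. Starting now from $\delta_y$, we get
$$
\PP(T_y>t)=\PP_{\delta_y}(Y_t\in E_y)\le C_ye^{-\delta(y)t}\,\PP_{\delta_y}(T_0>t)
$$
for some $\delta(y)>0$. By \eqref{up}, $\theta(y)>\theta_0$. Thus no trait is critical, which is (i). \qed

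\subsection{Proof of Theorem \ref{th3}}

Suppose that $\theta_1=\theta_0$. Let $k\ge1$ be the largest integer for which $\T^k$ contains a critical point, and let $s=(s',y)$ be such a point, with $s'\in\T^{k-1}$. Lemma \ref{max} applies to $s$. Put $i=1$ in case (a) and $i=2$ in case (b). We will prove that
\begin{equation}\label{flow}
1-f(s',z)\le C\,d(y,z)^i\qquad\text{for $z$ close to $y$}.
\end{equation}
Then $\gamma(s',z)\ge c\,d(y,z)^{-i}$ near $y$. In both cases this function is not $\sigma$-integrable, which contradicts Lemma \ref{key} applied to $s'$.

The possible moves from $x\in F_k$ are a clonal birth or a death in one of the clones, and a mutation to some trait. Neither the moves nor the states of $F_k$ to which they lead depend on the marked traits. Give unit mass to each clonal birth and each death, and use $\sigma$
for the mutations. This defines a measure on moves, of total mass at most $2\|x\|+1$. Let $\mathsf k_z$ be the density of $K_{(s',z)}(x,\cdot)$ with respect to it. Recall that $q-\theta_0\ge q_*-\theta_0>0$. So the hypotheses imply that, for each move, $z\mapsto\mathsf k_z$ is a
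nonnegative function whose Lipschitz norm in case (a), or $C^2$ norm in case (b), is at most $C\|x\|^p$ for some $p$.

In case (a) put $\tilde{\mathsf k}=\min(\mathsf k_y,\mathsf k_z)$. In case (b), write $z=\exp_y(e)$ with $|e|=d(y,z)$, let $\bar z=\exp_y(-e)$, and put
$$
\tilde{\mathsf k}=\min\big(\mathsf k_y,\sqrt{\mathsf k_z\mathsf k_{\bar z}}\,\big).
$$
In both cases
\begin{equation}\label{ktilde}
0\le\mathsf k_y-\tilde{\mathsf k}\le C\|x\|^p\,d(y,z)^i .
\end{equation}
This is clear in case (a). In case (b) we use that a nonnegative $C^2$ function $\phi$ on $\RR$ satisfies $\phi'^2\le2\phi\sup|\phi''|$ (Glaeser's inequality). Applied along geodesics, it shows that $z\mapsto\sqrt{\mathsf k_z}$ is Lipschitz with constant $C\|x\|^{p/2}$. Therefore
$$
2\sqrt{\mathsf k_z\mathsf k_{\bar z}}=\mathsf k_z+\mathsf k_{\bar z}-\big(\sqrt{\mathsf k_z}-\sqrt{\mathsf k_{\bar z}}\,\big)^2\ge2\mathsf k_y-C\|x\|^p|e|^2 .
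$$

Let $\tilde K$ be the kernel with density $\tilde{\mathsf k}$, and $\tilde f$ its weight of first return to $\alpha$. Along a path, the difference between the products of the $\mathsf k_y$ and of the $\tilde{\mathsf k}$ is at most the sum, over the steps, of the products in which that one step is
counted with $\mathsf k_y-\tilde{\mathsf k}$ and all the others with $\mathsf k_y$. Summing over the first return paths, and using $f(s)=1$, we get
$$
1-\tilde f\le u_s(K_s-\tilde K)h_s\le C\,d(y,z)^i\int\|x\|^{p+1}V_a(x)\,u_s(dx).
$$
The integral is finite, by Lemma \ref{max} used with an admissible number larger than $a$. In case (a) we have $\tilde f\le f(s',z)$. In case (b), the Cauchy--Schwarz inequality on path space and \eqref{fle1} give
$$
\tilde f^{\,2}\le f(s',z)\,f(s',\bar z)\le f(s',z).
$$
In both cases \eqref{flow} follows. \qed

\section{The process and condensation}\label{seccond}

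\subsection{Evolution after the loss of the initial traits}

In this subsection $\theta\in[0,q_*)$ is arbitrary. We assume that there are $C_1$ and $\zeta<1$ such that, for all $y,z\in\T$ and $j\ge0$,
\begin{equation}\label{hyp5}
\|K\|\le C_1,\qquad \|K^j_{(y,z)}\|\le C_1\zeta^j,\qquad G_yV\le C_1\gamma(y)V .
\end{equation}
Let $\bar m$ be a constant such that, from any state, the weight of a mutation to $dz$ is at most $\bar m\,\sigma(dz)$. For a function $\phi\ge0$ on $\T$ put
$$
V^\phi(\eta)=V(\eta)\sum_{z\in\{\eta\}}\phi(z),\qquad W=V^\gamma .
$$
Note that $W\ge V$, and that $W$ may be infinite.

For a path of the unmarked chain issued from $\eta$, let $\tau$ be the first step at which no trait of $\eta$ is present. Let $R(\eta,\cdot)$ be the weight of the paths stopped at $\tau$, and $G'(\eta,\cdot)$ the weight of the paths of length less than $\tau$. Both are measures on $\Ao$, and
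\begin{equation}\label{renew}
G=\sum_{j\ge0}R^jG' .
\end{equation}

We need one basic estimate. From a state $x$ of the $y$-process, consider the following paths: a mutation creates a trait $z$, then $j$ steps take place with both clones $y$ and $z$ alive, then the clone $y$ disappears. By \eqref{hyp5}, the integral of $\phi(z)V(\text{end point})$ over these paths is at most
\begin{equation}\label{basic}
aC_1^2\,\bar m\,\sigma(\phi)\,\zeta^j\,V(x).
\end{equation}

\begin{lemma}\label{Rlem}
We have $G'V\le CW$ and $RV^\phi\le C\bar m\,\sigma(\phi)\,W$, where $C$ depends only on $a$, $C_1$ and $\zeta$.
\end{lemma}

\begin{proof}
Before $\tau$, some trait $y$ of $\eta$ is present. Marking it and using \eqref{hyp5} gives the first bound. For the second, mark the trait $y$ of $\eta$ which disappears at step $\tau$. Each trait present at step $\tau$ was created by a mutation while $y$ was alive. Integrate \eqref{basic} against $G_y$, and sum over $j$ and $y$.
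\end{proof}

\begin{proposition}\label{GW}
If $\sigma(\gamma)=\int\gamma(y)\sigma(dy)$ and $\gamma(\emptyset)$ are finite, then $GV\le CW$.
\end{proposition}

\begin{proof}
We work on $\{W<\infty\}$, which $R$ does not leave by Lemma \ref{Rlem}. On a path stopped at $\tau$, consider the oldest trait of the final configuration. Let $j$ be the number of steps strictly between its creation and step $\tau$. Given an integer $A$, let $S$ be the part of $R$ where $j\ge A$. The final configuration has at most $j+1$ traits, so \eqref{basic} gives
$$
SV^1\le C\sum_{j\ge A}(j+1)\zeta^j\;W .
$$
For any $L$, Lemma \ref{Rlem} then yields
$$
SW\le L\,SV^1+RV^{\gamma\un_{\gamma>L}}\le C\Big(L\sum_{j\ge A}(j+1)\zeta^j+\sigma(\gamma\un_{\gamma>L})\Big)W .
$$
Choosing first $L$ and then $A$ large, we get $SW\le W/2$.

Now let $j<A$, and let $\eta'$ be the configuration just before the creation of the oldest final trait. All the individuals of $\eta'$ die within $A+1$ steps, so $\|\eta'\|\le A+1$, and no trait of $\eta'$ is present at the end. The path leading to $\eta'$ is counted by $G'$. By Lemmas \ref{comp}(ii) and \ref{Rlem},
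$$
R\le S+CW\otimes\mu_N,\qquad N=2A+2 .
$$
From \eqref{iter} and \eqref{renew} we deduce $GV\le CW(1+\mu_NGV)$. The last factor is finite by \eqref{gam}.
\end{proof}

\subsection{Decomposition of q.s.d. and the proof of Theorem \ref{th4}}

We return to $\theta=\theta_0$. Since $\theta_0>0$, the quantity $\EE_\sigma(e^{\theta_0T_0})$ is finite if and only if $\gamma(\emptyset)$ is. Part (a) thus follows from Theorem \ref{th1} and Lemmas \ref{eig} and \ref{rec}.

Let $\gamma(\emptyset)<\infty$. We saw in the proof of Theorem \ref{th2} that $\theta_0<\theta_1$ implies $\gamma(\emptyset)=\infty$. So $\theta_1=\theta_0$, and $M$ is nonempty and compact. Assume from now on that $\theta_2>\theta_0$. Then \eqref{hyp5} holds by Lemmas \ref{unif} and \ref{dec}, and $\sigma(\gamma)<\infty$ by Lemma \ref{key}. Hence Proposition
\ref{GW} applies. By Lemma \ref{max}, $\gamma=\infty$ on $M$, so $\sigma(M)=0$.

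\medskip

\noindent\emph{Step 1. Construction of $\nu_y$.} Let $\pr$ be the map which forgets the mark. Let $X$ be the kernel, from the states with one mark to $\Ao$, of the steps at which the marked clone disappears. For $y\in M$ put
\begin{equation}\label{vy}
v_y=\pr\,u_y+u_yXG .
\end{equation}
This depends measurably on $y$. The paths counted by $u_yX$ start from $\alpha$, so each trait present at their end was created by a mutation, from a state counted by $u_y$. By \eqref{basic} and Lemma \ref{max}, $u_yX(W)\le C\sigma(\gamma)u_y(V)\le C$. Proposition \ref{GW} now gives $\sup_{y\in M}v_y(V)<\infty$.

Since $u_yK_y=u_y$, we have $(\pr\,u_y)K=\pr\,u_y+u_yX$. Also $u_yXGK=u_yXG-u_yX$. Thus $v_yK=v_y$. Let $\nu_y$ be the normalization of $v_y/(q-\theta_0)$. It is a q.s.d. by Lemma \ref{eig}(ii). The measure $v_y$ gives mass at least one to the configuration $\delta_y$, so the normalizing constants are bounded above and below. Hence every mixture
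$\nu=\int\nu_y\,\Pi(dy)$ belongs to $\QQ$.

Under $\nu_y$, all traits other than $y$ come from mutations, so almost surely none of them lies in the null set $M$. Therefore, for every Borel set $Z\subset M$,
\begin{equation}\label{inj}
\nu\big(\{\delta_z:z\in Z\}\big)=\int_Z\nu_y(\{\delta_y\})\,\Pi(dy).
\end{equation}
So $\nu$ determines $\Pi$. Taking $Z=M$ shows that $\nu$ charges a $\mu$-null set.

\medskip

\noindent\emph{Step 2. Every element of $\QQ$ is a mixture.} Let $\nu\in\QQ$ and $v=(q-\theta_0)\nu$. By Lemma \ref{eig}, $vK=v$ and $v$ integrates $\|\eta\|^2V$ for every admissible $a$. Define a measure $v^*$ on $\T\times F_1$ as follows: take $\eta$ according to $v$, and mark each of its traits in turn, with unit weight. Let $K_*$ be the kernel on
$\T\times F_1$ which keeps $y$ fixed and acts as $K_y$. The measure $v^*K_*$ is the part of $(vK)^*$ in which the marked trait has not just been created. So $v^*K_*\le v^*$, and $v^*K_*^n$ decreases to a $K_*$-invariant measure $u$, with $u(V)<\infty$.

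Disintegrate $u$ with respect to $y$. Almost all the conditional measures are $K_y$-invariant and integrate $V$. Such a measure vanishes if $r(y)<1$. If $y\in M$, it is a multiple of $u_y$ by Lemmas \ref{max} and \ref{rec}. Hence
\begin{equation}\label{udec}
u=\int_M\delta_y\otimes u_y\;\Pi'(dy)
\end{equation}
for a finite measure $\Pi'$.

Now start the chain from $v$. Let $A_n$ be the weight at step $n$ of the paths with $\tau>n$, and $\Phi_n$ that of the paths with $\tau=n$. Then
\begin{equation}\label{split}
v=vK^n=A_n+\sum_{j=1}^n\Phi_jK^{n-j}.
\end{equation}
The measures $A_n$ and $\pr(v^*K_*^n)$ differ only through paths on which two initial traits survive for $n-1$ steps. The same is true of $\Phi_n$ and $v^*K_*^{n-1}X$. By \eqref{hyp5}, both differences have $V$-mass at most $C\zeta^n\,v(\|\eta\|^2V)$. So, with $\Phi=uX$,
$$
|A_n-\pr\,u|(V)\to0,\qquad|\Phi_n-\Phi|(V)\to0 .
$$
This holds for every admissible $a$, so also $|\Phi_n-\Phi|(V^1)\to0$. By \eqref{basic},
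$$
\Phi_n(V^\phi)\le C\sigma(\phi)\sum_{i+j=n-2}\zeta^j\,v^*K_*^i(V)\le C\sigma(\phi),
$$
and $\Phi$ inherits this bound. Consequently, for every $L$,
$$
|\Phi_n-\Phi|(W)\le L\,|\Phi_n-\Phi|(V^1)+C\sigma(\gamma\un_{\gamma>L}),
$$
and $|\Phi_n-\Phi|(W)\to0$.

Averaging \eqref{split} over the first $n$ integers gives
$$
v=\frac1n\sum_{i=1}^nA_i+\frac1n\sum_{j=1}^n\Phi_j\sum_{l=0}^{n-j}K^l .
$$
By Proposition \ref{GW}, replacing each $\Phi_j$ by $\Phi$ produces an error whose $V$-mass is at most $\frac Cn\sum_{j\le n}|\Phi_j-\Phi|(W)$, which tends to zero. In the limit we obtain $v=\pr\,u+uXG$. By \eqref{udec} and \eqref{vy}, $v=\int v_y\,\Pi'(dy)$. So $\nu$ is a mixture of the $\nu_y$.

\medskip

\noindent\emph{Step 3. Convergence from $\delta_y$.} Let $y\in M$, and let $\chi$ be the unit mass at the configuration $\delta_y$. Since $\chi\le C\nu_y$, we have $\chi\bar P_t\le C\nu_y$. By Lemmas \ref{max} and \ref{eig}(iii), $\chi\bar P_tV\ge c\,\bar P^y_th_y(\alpha)=c$. With \eqref{tight}, this gives $\chi\bar P_t1\ge c'>0$. Thus $\chi_t\le C'\nu_y$ for all $t$. Any limit
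point of $\chi_t$ belongs to $\QQ$ and is dominated by $C'\nu_y$. By Step 2 and \eqref{inj}, it equals $\nu_y$. \qed

\section{The logistic case}\label{seclog}

We prove Theorem \ref{th5}. Part (a) follows from Theorems \ref{th2} and \ref{th3}. For (b) we perturb the model at $\varepsilon=0$. The constants of Lemma \ref{comp}(i) degenerate in this limit, so we first establish \eqref{hyp5} uniformly in $\varepsilon$ by a direct argument.

\subsection{The model without mutations}

The functions $B$, $D$ and $q$ do not depend on $\varepsilon$. So \eqref{lyap}, \eqref{GV} and \eqref{bdd} hold for all $\varepsilon\in[0,1)$, and also for any kernel smaller than $K_s$. The total rate of the moves from $x$, and the total variation of its derivatives in the marked traits, are $O(\|x\|^2)$, whereas $q-\theta\ge c\|x\|^2$. Hence $K_{s,\theta}$ is a smooth function
of $(s,\theta,\varepsilon)$, with values in the bounded operators for the norm $\|\cdot\|$.

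Fix $y$. The monomorphic chain comes down from infinity. By \cite[Proposition 2.3 and Section 4.1]{CV16}, the limit $\psi(n)=\lim_te^{\vartheta(y)t}\PP_n(T_0>t)$ exists for this chain, is positive and bounded on $\NN$, and satisfies, with $\psi(0)=0$,
\begin{multline}\label{psi}
nb(y)\big(\psi(n+1)-\psi(n)\big)\\-n\big(\lambda(y)+nU(y,y)\big)\big(\psi(n)-\psi(n-1)\big)=-\vartheta(y)\psi(n).
\end{multline}
The function $\psi$ is nondecreasing by monotone coupling. It is strictly increasing, since $\psi(n)=\psi(n-1)$ would imply $\psi(n+1)<\psi(n)$. For $n=1$, \eqref{psi} gives $\vartheta(y)<q(\delta_y)$. As $q$ is minimal on a configuration of size one, $\vartheta_*:=\min\vartheta$ is less than $q_*$.

Let $H_y$ be the kernel $K_y$ with the steps that lead to $\alpha$ removed.

\begin{lemma}\label{zero}
There are $C_1$ and $\zeta<1$ such that $\|K^j_{(y,z)}\|\le C_1\zeta^j$ and $\|H_y^j\|\le C_1\zeta^j$ for all $y,z,j$ and all $(\theta,\varepsilon)$ close to $(\vartheta_*,0)$.
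\end{lemma}

\begin{proof}
By norm continuity and compactness, it suffices to show that both spectral radii are less than one for fixed $y,z$ and $(\theta,\varepsilon)=(\vartheta_*,0)$. Let $\Psi(x)=\psi(n_1)$, and let $\xi'$ be the configuration of all the individuals outside the first marked clone. For $K=K_y$ or $K=K_{(y,z)}$, \eqref{psi} gives
$$
\Psi-K\Psi\ge\frac{n_1\big(\psi(n_1)-\psi(n_1-1)\big)}{q-\vartheta_*}\int U(y,z')\,\xi'(dz')\ge0 .
$$
The middle term is bounded below on $\{\|x\|\le N_0,\ \xi'\ne0\}$. For the $(y,z)$-process we always have $\xi'\ne0$. So $G_{(y,z)}\un_{N_0}\le C\Psi$, and we conclude by \eqref{GV} and \eqref{bdd}.

The nonnegative function $\Psi-H_y\Psi$ is bounded below on the same set. It is also positive at the state $(2,0)$, from which a step to $\alpha$ has been removed. This state is reached under $H_y$ from each of the finitely many states $(n,0)$ with $n\le N_0$. Hence $\sum_jH_y^j\un_{N_0}\le C\Psi$, and we conclude in the same way.
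\end{proof}

\subsection{Rare mutations}

Let $(\theta,\varepsilon)$ be close to $(\vartheta_*,0)$, and put $\Gamma_y=(I-H_y)^{-1}$. The weight of first return is
$$
f(y,\theta,\varepsilon)=\Gamma_yK_y\un_{\{\alpha\}}(\alpha).
$$
By Lemma \ref{zero} it is a smooth function, and $\partial_\theta f>0$. Decomposing the paths according to their visits to $\alpha$, we get
$$
G_yV=\Gamma_yV+\Gamma_yK_y\un_{\{\alpha\}}\cdot\gamma(y)\,\Gamma_yV(\alpha)\le C\gamma(y)V .
$$
So \eqref{hyp5} holds with constants independent of $(\theta,\varepsilon)$. Moreover we may take $\bar m=C\varepsilon$.

For $\varepsilon=0$, the $y$-process issued from $\alpha$ is the monomorphic chain. Thus $f(y,\theta,0)<1$ if and only if $\theta<\vartheta(y)$, and $f(y,\theta,0)=1$ if and only if $\theta=\vartheta(y)$. By the implicit function theorem, $\vartheta$ is smooth near each $y_i$. At $(y_i,\vartheta_*,0)$ we have
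$$
\nabla_yf=0,\qquad \nabla^2_yf=-\partial_\theta f\;\nabla^2\vartheta(y_i),
$$
and this Hessian is negative definite. At all other points, $f(y,\vartheta_*,0)<1$.

For small $\varepsilon>0$ there is a unique $\theta$ close to $\vartheta_*$ with $\max_yf(y,\theta,\varepsilon)=1$, and it tends to $\vartheta_*$ as $\varepsilon\to0$. Since $\gamma_\theta(y)<\infty$ if and only if $f(y,\theta,\varepsilon)<1$, this value is $\theta_1$. We now take $\theta=\theta_1$. On fixed small balls around the $y_i$, the function $f(\cdot,\theta_1,\varepsilon)$ is uniformly
strictly concave, and its maximum is attained at points $y_i(\varepsilon)\to y_i$. Outside these balls it is at most $1-c$. As $f\le1$ everywhere,
\begin{equation}\label{morse}
1-f(y,\theta_1,\varepsilon)\ge c\,\min_i d\big(y,y_i(\varepsilon)\big)^2 .
\end{equation}
Because $\dim\T\ge3$, it follows that $\sigma(\gamma_{\theta_1})\le C$, uniformly in $\varepsilon$.

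Lemma \ref{Rlem}, with $\phi=\gamma_{\theta_1}$, now gives $RW\le C\varepsilon W\le W/2$ for small $\varepsilon$. By \eqref{renew}, $G_{\theta_1}V\le CW$. Therefore
$$
\gamma_{\theta_1}(\emptyset)\le C\sigma(\gamma_{\theta_1})<\infty .
$$
This forces $\theta_0\ge\theta_1$. Hence $\theta_0=\theta_1$ and $\EE_\sigma(e^{\theta_0T_0})<\infty$. Lemma \ref{zero} shows that no pair is critical, so $\theta_2>\theta_0$. Thus Theorem \ref{th4}(b) applies, and it describes all the q.s.d. because $\HH_3$ holds. Finally, $M=\{y:f(y,\theta_1,\varepsilon)=1\}$ is contained in $\{y_1(\varepsilon),\dots,y_\ell(\varepsilon)\}$ by \eqref{morse}.
This proves (b).

\medskip

For (c), let $\T=(\RR/2\pi\mathbb Z)^3$, with $\sigma$ uniform and $g\equiv1$. Put
$$
\phi(y)=4-\cos(\ell y^1)-\cos y^2-\cos y^3,
$$
where $y^1,y^2,y^3$ are the coordinates of $y$. Take $b=b_0\phi$, $\lambda=\lambda_0\phi$ and $U(y,z)=U_0\phi(y)$, with positive constants $b_0,\lambda_0,U_0$. The monomorphic chains differ only by a change of time, so $\vartheta$ is a positive multiple of $\phi$. It has exactly $\ell$ minima, all nondegenerate. The translation by $(2\pi/\ell,0,0)$ preserves the model, so it
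preserves the nonempty set $M$. By (b), for small $\varepsilon$ this set has exactly $\ell$ points, and the extremal q.s.d. are the $\ell$ measures $\nu_y$, $y\in M$. \qed

\end{document}
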